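# Characteristic polynomials and branched coverings

Claude

*Autonomous unpublished manuscript*

**Abstract** A theorem of Buchstaber and Rees recognises $n$-branched coverings of compact Hausdorff spaces by the existence of an $n$-transfer. We show that the transfer need not be given. Over a locally connected base it is enough that each function on the total space, taken by itself, have a characteristic polynomial of degree $n$. For metrizable spaces with base of dimension at most $d$, this criterion is valid precisely when $n\le 3$ or $d\le 1$, and it is always valid after multiplying by an interval. For arbitrary Tychonoff spaces it is enough that the traces of the polynomials vary continuously along complex lines. None of these criteria requires compactness.

## Introduction

Buchstaber and Rees [BR, Theorems 5.1 and 5.2] proved that a map $h:X\to Y$ of compact Hausdorff spaces is an $n$-branched covering, in the sense of Smith [Sm] and Dold [D], if and only if $h^*$ has a continuous $n$-transfer. Such a transfer is a linear map $C(X)\to C(Y)$ subject to three axioms, and it already encodes the multiplicity of every point. Here we assume only that, for each function $b$ separately, the values of $b$ on the fibres are the roots of some monic polynomial of degree $n$ over $C(Y)$. The polynomials for different functions need not be related. We prove that this suffices whenever $Y$ is locally connected. It does not suffice for all spaces, even compact metrizable ones, and we show what has to be added.

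The theory of Frobenius $n$-homomorphisms has been developed by Gugnin [G1], [G2], who studied their continuity and their graded version, and by Khudaverdian and Voronov [KV]. In that work a linear map is the starting point. Mulero [M] showed that a map of manifolds is open and closed with finite fibres exactly when the homomorphism of rings of real functions is integral and flat. Pavlov and Troitsky [PT] and Chirvasitu [C1], [C2] related open maps with bounded fibres to conditional expectations of finite index. Such open maps need not be $n$-branched coverings for any $n$; see [GSS] for a comparison of the corresponding classes of multivalued maps. Ordinary coverings defined by a single polynomial were studied by Hansen [H].

§1 describes branched coverings by weights. In §2 we define characteristic polynomials and show that a transfer provides them. §3 gives the general position argument that is used in place of linearity, and §4 constructs the counterexamples. The main theorems are in §5. Theorem 5.1 treats locally connected bases, Theorems 5.2 and 5.3 treat metrizable spaces, and Theorem 5.4 treats all Tychonoff spaces and contains the theorem of [BR].

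## §1 Branched coverings and weights

All spaces are Tychonoff, and $C(X)$ is the algebra of bounded continuous complex functions with the supremum norm. Throughout, $n\ge1$, $h:X\to Y$ is continuous and $X_y=h^{-1}(y)$. Dimension means covering dimension. For standard general topology see [E]. In particular we use Stone's theorem that an open cover of a metrizable space has an open refinement which is a countable union of discrete families.

**Definition 1.1** The map $h$ is an **$n$-branched covering** if there is a continuous map $t:Y\to{\rm Sym}^n(X)$ such that the points occurring in $t(y)$ are exactly those of $X_y$.

A **weight** (of total $n$) is a function $\mu:X\to\{1,\dots,n\}$ with $\mu(X_y)=n$ for all $y$, where $\mu(A)=\sum_{x\in A}\mu(x)$. It defines a multiset $t_\mu(y)$ supported on $X_y$. We call $\mu$ **admissible at $y$** if $t_\mu$ is continuous at $y$. For $X_y=\{x_1,\dots,x_k\}$ this means that, for any disjoint open neighbourhoods $W_i$ of the $x_i$,
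$$\mu(W_i\cap X_z)=\mu(x_i)\quad\text{for all $i$ and all $z$ near $y$.}\tag{1}$$
It suffices to check this for small $W_i$. Thus $h$ is an $n$-branched covering if and only if it has a weight which is **admissible**, that is, admissible at every point.

**Definition 1.2** The map $h$ is **$n$-finite** if it is open and closed and each fibre has between $1$ and $n$ points.

For such a map, with the same notation,
$$X_z\subset W_1\cup\dots\cup W_k\ \text{ and $X_z$ meets every $W_i$, for all $z$ near $y$.}\tag{2}$$

**Example 1.3** Let $Y$ be $[0,1]$ with its ends identified, and let $X\subset Y\times[0,1]$ have fibre $\{0,s,1\}$ over $s$. The projection is $3$-finite. An admissible weight would take constant positive values $p,q,r$ on the three arcs over $(0,1)$. The point $0$ over the base point would then have weight both $p+q$ and $p$. So this map is not an $n$-branched covering for any $n$.

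## §2 Characteristic polynomials and transfers

For $P\in C(Y)[T]$, let $P_y\in\mathbb C[T]$ be its value at $y$. We use freely that the multiset of roots of a monic polynomial depends continuously on its coefficients, and conversely.

**Definition 2.1** A **characteristic polynomial** of $b\in C(X)$ is a monic $P\in C(Y)[T]$ of degree $n$ such that the set of roots of $P_y$ is $b(X_y)$ for every $y$. Its **trace** is minus the coefficient of $T^{n-1}$.

No multiplicities are prescribed, so $P$ need not be unique. For compact spaces the condition involves only the homomorphism $h^*$. It says that, for each maximal ideal $\mathfrak m$ of $C(Y)$ and each $\lambda\in\mathbb C$, we have $P(\lambda)\in\mathfrak m$ exactly when $b-\lambda$ and $h^*\mathfrak m$ generate a proper ideal of $C(X)$.

For any weight $\mu$ put
$$P^{\mu,b}_y(T)=\prod_{x\in X_y}(T-b(x))^{\mu(x)}.$$
This is continuous in $y$ wherever $\mu$ is admissible. Hence every function on an $n$-branched covering has a characteristic polynomial.

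**Lemma 2.2** *If the functions having a characteristic polynomial are dense in $C(X)$, then $h$ is $n$-finite.*

**Proof**

The fibres are non-empty because $P_y$ has a root. If a fibre contained $n+1$ points, some function in the dense set would be injective on them, which is impossible.

Let $G$ be an open set containing a finite set $A$. Choose $c\in C(X)$ equal to $0$ on $A$ and to $1$ off $G$. Choose $b$ with $\|b-c\|<1/2$ having a characteristic polynomial $P$.

If $A=X_y$, all roots of $P_y$ lie in the disc $|\lambda|<1/2$. The same holds for $P_z$ with $z$ near $y$, so $X_z\subset G$. Thus $h$ is closed. If $A=\{x\}$, then $P_z$ has a root in this disc for $z$ near $h(x)$, so $X_z$ meets $G$. Thus $h$ is open. ∎

**Lemma 2.3** *Let $h$ be $n$-finite, let $\mu$ be a weight and let $b\in C(X)$.*

*(i) If $b$ is injective on $X_y$ and $P^{\mu,b}$ is continuous at $y$, then $\mu$ is admissible at $y$.*

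*(ii) If $b$ is constant on $X_y$, then $P^{\mu,b}$ is continuous at $y$.*

**Proof**

For (i), take disjoint open discs $D_i$ about the $b(x_i)$, and take $W_i$ so small that $b(W_i)\subset D_i$. For $z$ near $y$, (2) shows that $\mu(W_i\cap X_z)$ is the number of roots of $P_z^{\mu,b}$ in $D_i$. By continuity this number is $\mu(x_i)$.

For (ii), (2) shows that all roots of $P^{\mu,b}_z$ tend to the single value of $b$ on $X_y$. ∎

We recall the definitions of [BR]. For a linear map $f$ of commutative algebras, $\Phi_k(f)(b)/k!$ is obtained by writing the $k$th elementary symmetric function in terms of power sums and substituting $f(b^q)$ for the $q$th power sum. The map $f$ is a **Frobenius $n$-homomorphism** if $f(1)=n$ and $\Phi_{n+1}(f)=0$. In that case $b\mapsto\Phi_n(f)(b)/n!$ is multiplicative [BR, Theorem 1.9]. An **$n$-transfer** for $h^*$ is a $C(Y)$-linear Frobenius $n$-homomorphism $\tau:C(X)\to C(Y)$ such that $g=h^*\tau-{\rm id}$ is a Frobenius $(n-1)$-homomorphism.

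**Proposition 2.4** *If $X,Y$ are compact and $\tau$ is an $n$-transfer for $h^*$, then every $b\in C(X)$ has a characteristic polynomial with trace $\tau(b)$.*

**Proof**

Put $P=T^n+\sum_{k=1}^n(-1)^k\Phi_k(\tau)(b)T^{n-k}/k!$ and fix $y$. By Newton's formulae, the roots of $P_y$ form the unique $n$-multiset $R(b)$ with power sums $\tau(b^q)(y)$, $1\le q\le n$.

Let $x\in X_y$. Since $\Phi_n(g)=0$, the $n$-multiset with power sums $g(b^q)(x)$ contains $0$. Replacing this $0$ by $b(x)$ gives $R(b)$. Hence $b(x)$ is a root.

Now let $\lambda\notin b(X_y)$. Choose $a\in C(Y)$ with $a(y)=1$ which vanishes near the compact set $h(b^{-1}(\lambda))$. Then $h^*a=(b-\lambda)c$ for some $c\in C(X)$. Since $\tau(h^*a^q)=na^q$, all members of $R(h^*a)$ equal $1$. The product of the members of $R(\cdot)$ is multiplicative, so $0\notin R(b-\lambda)$. By linearity $R(b-\lambda)=R(b)-\lambda$, so $\lambda$ is not a root. ∎

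**Example 2.5** It matters that the functions are complex. For the squaring map of the circle, every real $b$ has the characteristic polynomial
$$(T-\max b(X_y))^2\,(T-\min b(X_y))$$
of degree $3$. But an admissible weight is constant on the connected total space, so its total is even.

## §3 Separating the sheets

In this section $h$ is $n$-finite. There may be no function that is injective on every fibre, as the covering $S^2\to\mathbb RP^2$ shows. We prove that the sheets can nevertheless be kept apart over enough of the base.

**Definition 3.1** A **piece** is a pair $(V,W)$ with $V$ open in $Y$ and $W$ open and closed in $h^{-1}(V)$. A function $b$ **separates $W$ over** $K\subset V$ if there is $\varepsilon>0$ such that $|b(x)-b(x')|\ge\varepsilon$ whenever $x\in W$, $x'\notin W$ and $h(x)=h(x')\in K$.

For fixed $W$ and $K$, such functions form an open subset of $C(X)$.

**Lemma 3.2** *Given a piece $(V,W)$, $b\in C(X)$ and $\delta>0$, there is a finite open cover $\mathcal O$ of $V$ with the following property. Let $\phi_1,\dots,\phi_k:Y\to[0,1]$ be continuous. Suppose that each set $\{\phi_i>0\}$ lies in a member of $\mathcal O$, and that at most two of the $\phi_i$ are non-zero at any point. Then for each $c>0$ there is $b'\in C(X)$ with $\|b'-b\|<2\delta$ which separates $W$ over $\{\sum\phi_i\ge c\}$.*

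**Proof**

For $z\in V$ the set
$$D(z)=\{b(x)-b(x'):x\in X_z\cap W,\ x'\in X_z\setminus W\}$$
has at most $N=n^2$ points. Across the square $Q=[0,\delta]^2\subset\mathbb C$ draw $N+1$ horizontal and $N+1$ vertical segments with spacing $\delta/N$. Call the union of one horizontal and one vertical segment a *cross*. Crosses are path connected, and any two of them meet.

Put $\eta=\delta/(3N)$. For a cross $\Lambda$, let $O_\Lambda$ be the set of $z\in V$ such that every point of $D(z)$ is at distance greater than $\eta$ from $\Lambda$. This set is open by (2). A point of $\mathbb C$ is within $\eta$ of at most one horizontal and at most one vertical segment. Hence the $O_\Lambda$ cover $V$, and we take them as $\mathcal O$.

Choose crosses $\Lambda_i$ with $\{\phi_i>0\}\subset O_{\Lambda_i}$. Let $G$ be the $1$-skeleton of the standard simplex in $\mathbb R^k$. There is a continuous $\gamma:G\to Q$ with $\gamma(s)\in\Lambda_i$ whenever $s_i\ge1/2$. To construct it, send the $i$th vertex into $\Lambda_i$, send the midpoint of the edge $ij$ into $\Lambda_i\cap\Lambda_j$, and join these points by paths in the crosses.

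Put $\phi=\sum\phi_i$. Define a continuous $\psi:Y\to\mathbb C$ by
$$\psi=\min(1,\phi/c)\,\gamma(\phi_1/\phi,\dots,\phi_k/\phi)$$
where $\phi>0$, and by $\psi=0$ elsewhere. Let $b'=b-\psi\circ h$ on $W$ and $b'=b$ off $W$. This is continuous because $\psi$ vanishes off $V$, and $\|b'-b\|\le\sqrt2\,\delta$.

If $\phi(z)\ge c$, then $\psi(z)\in\Lambda_i$ for some $i$ with $\phi_i(z)>0$. Therefore $|d-\psi(z)|>\eta$ for all $d\in D(z)$, as required. ∎

**Proposition 3.3** *Let $Y$ be locally connected, let $(V,W)$ be a piece with $V$ connected, and let $y,y'\in V$. The functions which separate $W$ over some connected set containing $y$ and $y'$ form a dense open subset of $C(X)$.*

**Proof**

Only density needs proof. Given $b$ and $\delta$, take $\mathcal O$ from Lemma 3.2. For each $z\in V$ choose a continuous $\phi:Y\to[0,1]$ with $\phi(z)=1$ which vanishes outside a member of $\mathcal O$. Replace $\phi$ by $0$ on the components of $\{\phi>0\}$ not containing $z$. It remains continuous because the components are open.

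The resulting connected open sets cover $V$. Choose among them a shortest chain $U_i=\{\phi_i>0\}$, $1\le i\le k$, such that $y\in U_1$, $y'\in U_k$ and consecutive sets meet. By minimality only consecutive sets meet, so at most two of the $\phi_i$ are non-zero at any point.

The set $U=\bigcup U_i$ is connected. Each of its points has a connected open neighbourhood on which $\sum\phi_i$ is bounded away from zero. A finite chain of these neighbourhoods joins $y$ to $y'$. Its union is a connected set on which $\sum\phi_i\ge c$ for some $c>0$. Now apply Lemma 3.2. ∎

For the rest of this section $X$ and $Y$ are metrizable. For each open $V\subset Y$ fix a continuous $\phi_V:Y\to[0,1]$ with $V=\{\phi_V>0\}$.

A **labelling** over $V$ is a locally constant function $j:h^{-1}(V)\to\{1,\dots,n\}$. It is **faithful at** $y\in V$ if it is injective on $X_y$. Extending $j\cdot(\phi_V\circ h)$ by zero gives a continuous function $\hat\jmath:X\to[0,n]$. This function is injective on $X_y$ whenever $j$ is faithful at $y$.

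**Lemma 3.4** *(i) There is a labelling $j_0$ over a dense open set $V_0$ which is faithful at every point of $V_0$.*

*(ii) There are labellings $j_1,j_2,\dots$ such that at each point of $Y$ one of them is defined and faithful.*

**Proof**

(i) In any non-empty open set choose a point with a fibre of the largest size. By (2), the nearby fibres have exactly one point in each $W_i$. This gives an everywhere faithful labelling over a non-empty open subset. Take the union of a maximal disjoint family of open sets carrying such labellings.

(ii) Fix $m\ge1$. By (2), $Y$ is covered by open sets carrying labellings in which two points of a fibre with the same label are less than $1/m$ apart. By Stone's theorem and the formation of disjoint unions, countably many such open sets cover $Y$. Collect these labellings for all $m$. For a given $y$, it remains to take $1/m$ smaller than all distances between distinct points of $X_y$. ∎

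**Proposition 3.5** *If $\dim Y\le1$, then some $b\in C(X)$ is injective on every fibre.*

**Proof**

Let $j$ be one of the labellings of Lemma 3.4(ii), defined over $V$, and let $r,q$ be positive integers. The functions separating $j^{-1}(r)$ over $\{\phi_V\ge1/q\}$ form an open set.

This set is also dense. Since $\dim V\le1$, the cover $\mathcal O$ of Lemma 3.2 has a finite open refinement in which no point lies in three members. Multiply a subordinate partition of unity by $\phi_V$ and extend by zero. This gives functions $\phi_i$ as in that lemma, with sum $\phi_V$.

By Baire's theorem some $b$ lies in all these countably many sets, and such a $b$ is injective on every fibre. ∎

## §4 Counterexamples

We now show that characteristic polynomials alone cannot recognise branched coverings of arbitrary spaces. The first construction uses the fact that an odd cycle has no perfect matching, but acquires one when any vertex is removed.

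We also use the Borsuk–Ulam theorem in the following form [De, §4]: if $\Omega\subset\mathbb R^3$ is a bounded open symmetric neighbourhood of $0$, then every continuous odd map $\partial\Omega\to\mathbb C$ has a zero.

**Theorem 4.1** *For each $n\ge4$ there is a map of separable metrizable spaces which is not an $n$-branched covering, although every function on its total space has a characteristic polynomial of degree $n$. One can arrange either that*

*(a) both spaces are compact and the base is path connected and of dimension $3$; or that*

*(b) the base is connected and of dimension $2$.*

**Proof**

Let $B\subset\mathbb R^3$ be the closed unit ball and $S$ its boundary. Give finite subsets of $B$ the Hausdorff metric, and let $Y_0$ be the space of sets $\{\pm v\}$, $v\in B$. Choose paths $\alpha_1,\alpha_2,\dots$ in $B$ from $0$ to $S$. In case (a) let them be uniformly dense among all such paths. In case (b) let them be radii whose end points are dense in $S$.

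*The graphs.* For odd $m\ge3$ form $\Gamma_m$ as follows. Start with a cycle with vertices $p_1,\dots,p_m$, and join each $p_i$ by an edge to a new vertex $q_i$. Attach to $q_i$ a closed arc $L_i$, called a *leg*, whose free tip is not counted as a vertex. Colour the edges and legs $1,2,3$ so that those meeting at a vertex have different colours. Finally attach a *tail* $(0,1]$ to $p_1$ by its end point $1$.

Let $e_1,e_2,e_3$ be the coordinate vectors of length $1/m$, and let $\Delta=\{e_1,e_2,e_3\}$. The path
$$F_r(s)=\{e_r\}\cup\{(1-s)e_l-se_r:l\ne r\},\qquad 0\le s\le1,$$
runs from $\Delta$ to $\{\pm e_r\}$ and consists of three-point sets for $s<1$.

Let $\gamma_{im}$ be a path which starts at $e_r$, where $r$ is the colour of $L_i$. It runs in the sphere of radius $1/m$ to the last point where $\alpha_i$ meets that sphere, and then follows $\alpha_i$ to its end. Thus it avoids $0$.

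Define a continuous set-valued map $F$ on $\Gamma_m$ as follows.

- At every vertex $F=\Delta$, and on the tail $F(s)=s\Delta$.
- On an edge of colour $r$, $F$ follows $F_r$ and then its reverse.
- On a leg $L_i$ of colour $r$, $F$ follows $F_r$ and then $\{\pm\gamma_{im}\}$. We call this second portion the *outer part* of the leg.

*The spaces.* Let $\Gamma\cup\{\infty\}$ be the one-point compactification of $\Gamma=\bigsqcup\Gamma_m$. Put
$$Y=\{(F(z),z):z\in\Gamma\}\cup(Y_0\times\{\infty\}).$$
We identify $\Gamma_m$ and $Y_0$ with their copies in $Y$, extend $F$ to $Y$ as the first coordinate, and write $o=\{0\}\in Y_0$.

On the outer parts $F$ takes values in $Y_0$, and off them $F(z)\to\{0\}$ as $z\to\infty$. Hence $Y$ is compact and metrizable. Each tail converges to $o$, so $Y$ is path connected. It has dimension $3$ by the countable sum theorem. The space $X=\{(y,x):x\in F(y)\}$ is compact, and its projection to $Y$ is $3$-finite.

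In case (b), delete the points $\{\pm v\}$ of $Y_0$ with $0<|v|<1$, together with their fibres. The base is then the union of the closed sets $S/\pm$ and $\Gamma_m\cup\{o\}$, so it has dimension $2$. It is connected because the tips of the legs accumulate on $S/\pm$.

In both cases the total space of our example is the disjoint union of $X$ and $n-4$ copies of $Y$.

*Weights of total $4$ on $X$ over $\Gamma_m$.* Over a vertex exactly one $e_r$ has weight $2$, and we say that the vertex *selects* $r$. These weights extend admissibly in exactly one way along $F_r$. At its end, the weights of $(e_r,-e_r)$ are $(2,2)$ if $r$ is selected and $(1,3)$ otherwise. Thus admissible weights correspond to selections in which the colour of each edge is selected by both of its ends or by neither.

Call $L_i$ *balanced* if $q_i$ selects its colour. The weights on its outer part are then $(2,2)$, and otherwise they are $(1,3)$. We need two facts.

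(A) *Some leg is unbalanced.* Otherwise no edge $p_iq_i$ is selected. Since all three colours occur at $p_i$, each $p_i$ then selects an edge of the cycle. These edges would pair off an odd number of vertices.

(B) *Any given $L_i$ can be the only unbalanced leg.* Select the edge $p_iq_i$, pair off the remaining vertices of the cycle along the cycle, and let every other $q_l$ select its leg.

*There is no admissible weight of total $n$.* If $\mu$ were one, the total weight of the part of a fibre lying in $X$ would be locally constant. It would therefore be a constant $k\le4$. The fibres over vertices give $k\ge3$. Over $S/\pm$ the space $X$ is the connected double covering $S$, on which $\mu$ is constant. Hence $k=4$, and the weights there are $(2,2)$.

By (A), each $\Gamma_m$ has a tip with weights $(1,3)$. A subsequence of these tips converges to a point of $S/\pm$, contradicting (1).

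*Characteristic polynomials exist.* The extra copies of $Y$ contribute linear factors, so we may take $n=4$. Given $b\in C(X)$, put
$$g(v)=b(y,v)-b(y,-v),\qquad y=\{\pm v\}\in Y\cap Y_0.$$
This is a continuous odd function on $B$ in case (a), and on $S\cup\{0\}$ in case (b). We claim that there are indices $i(m)\le m$ such that $g$ vanishes at each point of its domain where the paths $\gamma_{i(m),m}$ accumulate as $m\to\infty$.

In case (b), $g$ has a zero $w\in S$ by the Borsuk–Ulam theorem. Choose $i(m)$ so that the end points of the $\alpha_{i(m)}$ tend to $w$. The only accumulation points in the domain are then $0$ and $w$.

In case (a), fix $\varepsilon>0$ and let $\Omega$ be the path component of $0$ in $\{v\in B:|g(v)|<\varepsilon\}$. If $\Omega$ missed $S$, it would be open in $\mathbb R^3$ and symmetric, with $|g|\ge\varepsilon$ on its boundary. This contradicts the Borsuk–Ulam theorem. By density of the $\alpha_i$ it follows that $\inf_i\max|g\circ\alpha_i|=0$. Choose $i(m)\le m$ to minimise this maximum. Since $g(0)=0$, we get $\max|g\circ\gamma_{i(m),m}|\to0$, which proves the claim.

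Now define $\mu$ over $\Gamma_m$ by (B), with $i=i(m)$. Give weight $4$ to the point over $o$, and weights $(2,2)$ over the other points of $Y\cap Y_0$. Then $\mu$ is admissible on the open sets $\Gamma_m$.

Consider $y=\{\pm v\}\in Y\cap Y_0$. If $g(v)=0$, then $P^{\mu,b}$ is continuous at $y$ by Lemma 2.3(ii). If $g(v)\ne0$, the claim shows that all points near $y$ lie in $Y_0\setminus\{o\}$ or in outer parts of balanced legs, so $\mu$ is admissible at $y$. Hence $P^{\mu,b}$ is a characteristic polynomial of $b$. ∎

Without metrizability the failure occurs already for $n=3$, and persists when a parameter is allowed. The proof uses the classical argument that a deleted plank is not normal. Chirvasitu [C2] used related non-metrizable spaces to obstruct conditional expectations.

**Theorem 4.2** *For each $n\ge3$ there is a map $h$ of zero-dimensional compact Hausdorff spaces which is not an $n$-branched covering, although for $h\times{\rm id}_{[0,1]}$, and hence for $h$, every function has a characteristic polynomial of degree $n$.*

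**Proof**

Let $A$ be an uncountable discrete set, and let $A^+$ and $\mathbb N^+$ be one-point compactifications. The space $K=(A^+\times\mathbb N^+)\setminus\{(\infty,\infty)\}$ has disjoint closed subsets $K_0=A\times\{\infty\}$ and $K_1=\{\infty\}\times\mathbb N$. With $J=\{0,1,\frac12,\frac13,\dots\}$, put
$$Z=(K\times\{0\})\cup((K_0\cup K_1)\times J).$$
Define $F(z,0)=\{0,2\}$. For $u>0$ define $F(z,u)=\{0,u,2\}$ if $z\in K_0$, and $F(z,u)=\{0,2-u,2\}$ if $z\in K_1$.

Let $Y$ and $X$ be the one-point compactifications of $Z$ and of $\{(y,x):y\in Z,\ x\in F(y)\}$. They are zero-dimensional, and the projection extends to a $3$-finite map. As before, adjoin $n-3$ copies of $Y$ to $X$.

Suppose there were an admissible weight, and let $w(z)$ be the weight of the point $0$ over $(z,0)$. Then $w$ is locally constant on $K$. The fibres with $u>0$ have $n$ points, each of weight $1$, so $w=2$ on $K_0$ and $w=1$ on $K_1$. For each $k\in\mathbb N$, it follows that $w(a,k)=1$ for all but finitely many $a$. Hence some $a\in A$ has $w(a,k)=1$ for all $k\in\mathbb N$. This contradicts $w(a,\infty)=2$.

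For the polynomials we may take $n=3$. Let $b\in C(X\times[0,1])$ and write $b_s=b(\cdot,s)$. Every neighbourhood of the point at infinity contains all but finitely many of the points $y_a=((a,\infty),0)$. So each $b_s$ is constant on $X_{y_a}$ for all but countably many $a$. Using rational $s$ and continuity, we find distinct $a_1,a_2,\dots$ such that every $b_s$ is constant on $X_{y_a}$ for all other $a$.

Put $w(a_i,k)=2$ for $i\le k\le\infty$, and $w=1$ elsewhere on $K$. Let $\mu$ be $(w,3-w)$ on the two-point fibres, $1$ on the three-point fibres, and $3$ at infinity. This weight is admissible except at the $y_a$ with $a\notin\{a_1,a_2,\dots\}$. Regard it as a weight for $h\times{\rm id}$. By Lemma 2.3(ii), $P^{\mu,b}$ is continuous everywhere. ∎

## §5 Characteristic polynomials and $n$-branched coverings

We can now prove the main results. In each of them, necessity follows by taking the polynomials $P^{\mu,b}$ of an admissible weight, so we prove only sufficiency.

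**Theorem 5.1** *Let $h:X\to Y$ be a continuous map of Tychonoff spaces, with $Y$ locally connected. The following are equivalent:*

*(i) $h$ is an $n$-branched covering;*

*(ii) every $b\in C(X)$ has a characteristic polynomial of degree $n$;*

*(iii) every $b$ in some dense subset of $C(X)$ has a characteristic polynomial of degree $n$.*

**Proof**

Assume (iii). By Lemma 2.2, $h$ is $n$-finite. The set $M$ of all weights is a product, over $y\in Y$, of non-empty finite sets. It is therefore compact in the product topology.

A *test* consists of a piece $(V,W)$ with $V$ connected, together with points $y,y'\in V$. A weight $\mu$ *passes* it if
$$\mu(W\cap X_y)=\mu(W\cap X_{y'}).$$
This is a closed condition on $M$.

A weight passing every test is admissible. Indeed, given $y$ and $W_1,\dots,W_k$ as in (1), there is a connected open $V\ni y$ with $h^{-1}(V)\subset\bigcup W_i$. The tests on the pieces $(V,W_i\cap h^{-1}(V))$ then give (1). By compactness, it remains to show that any finite set of tests can be passed.

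Let $A$ be the finite union of the fibres over the points named in these tests. The functions injective on $A$ form a dense open set. Intersect it with the dense open sets which Proposition 3.3 gives for the tests. By (iii), this intersection contains a function $b$ with a characteristic polynomial $P$. For $x\in A$, let $\mu(x)$ be the multiplicity of $b(x)$ as a root of $P_{h(x)}$. Extend $\mu$ arbitrarily to a weight.

Consider one of the tests. The function $b$ separates $W$, with some margin $\varepsilon$, over a connected set $K$ containing $y$ and $y'$. For $z\in K$, let $\nu(z)$ be the number of roots of $P_z$ in $b(X_z\cap W)$, counted with multiplicity.

The open $\varepsilon/2$-neighbourhoods $D$ of $b(X_z\cap W)$ and $D'$ of $b(X_z\setminus W)$ are disjoint. For $u\in K$ near $z$, (2) gives $b(X_u\cap W)\subset D$ and $b(X_u\setminus W)\subset D'$. So $\nu(u)$ is the number of roots of $P_u$ in $D$, which equals $\nu(z)$ by continuity. Hence $\nu$ is constant on $K$, and
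$$\mu(W\cap X_y)=\nu(y)=\nu(y')=\mu(W\cap X_{y'}).\qquad∎$$

**Theorem 5.2** *Without local connectedness, conditions (i) and (ii) of Theorem 5.1 remain equivalent in each of the following cases:*

*(a) $n\le2$;*

*(b) $X,Y$ are metrizable and $\dim Y\le1$;*

*(c) $X,Y$ are metrizable and $n=3$.*

**Proof**

Assume (ii), so that $h$ is $n$-finite. In case (a) there is only one weight, and it is admissible by (2). In case (b) take $b$ from Proposition 3.5. The multiplicities of the roots of its characteristic polynomial define a weight, which is admissible by Lemma 2.3(i).

In case (c), let $Y_k$ be the set of points with exactly $k$ preimages. By (2), $Z=Y_1\cup Y_2$ is closed, $Y_2$ is open in $Z$, and $h$ is an ordinary double covering over $Y_2$. Call a relatively open $U\subset Y_2$ *trivial* if this covering has a continuous section over $U$.

For trivial $U$ there is a real $b_U\in C(X)$ which is injective on the fibres over $U$. To obtain it, label the two sheets, form the function $\hat\jmath$ on $h^{-1}(Z)$, and extend it by Tietze's theorem.

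If $U$ and $U'$ are trivial, then $b_U+ib_{U'}$ is injective on the fibres over $U\cup U'$. There its cubic characteristic polynomial has one simple and one double root. By Lemma 2.3(i), applied over $U\cup U'$, the simple root picks out a continuous section. Thus finite unions of trivial sets are trivial. Arbitrary disjoint unions of trivial sets are clearly trivial too.

By Stone's theorem, $Y_2$ is covered by trivial sets $U_1,U_2,\dots$. Take a locally finite subordinate partition of unity $\theta_k$ and put $\rho=\sum k\theta_k$. The set $\{k-1<\rho<k+1\}$ lies in $U_1\cup\dots\cup U_k$, so it is trivial. These sets are pairwise disjoint for even $k$, and also for odd $k$. Hence $Y_2$ is the union of two trivial sets, and so is itself trivial.

Take $j_0$ and $V_0$ from Lemma 3.4, and let $P$ be a characteristic polynomial of $b=\hat\jmath_0+ib_{Y_2}$. This function is injective on the fibres over $Z\cup V_0$. Define $\mu$ over $Z$ by the multiplicities of the roots of $P$. Put $\mu=1$ over the open set $Y_3$, where it is then admissible.

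We have $P^{\mu,b}=P$ on $Z$ and on $V_0\cap Y_3$. By density and continuity this also holds on all of $Y_3$. Lemma 2.3(i) now shows that $\mu$ is admissible at the points of $Z$. ∎

For metrizable spaces, one real parameter removes all the restrictions on degree and dimension.

**Theorem 5.3** *A continuous map $h:X\to Y$ of metrizable spaces is an $n$-branched covering if and only if every function in $C(X\times[0,1])$ has a characteristic polynomial of degree $n$ over $C(Y\times[0,1])$.*

**Proof**

Restricting to one value of the parameter and using Lemma 2.2, we see that $h$ is $n$-finite. Take the labellings of Lemma 3.4. Choose continuous $\theta_k:[0,1]\to[0,1]$ with $\theta_k(1/k)=1$ and $\theta_k(1/l)=0$ for $l\ne k$, and put
$$b_s=\hat\jmath_0+i\sum_{k\ge1}2^{-k}\theta_k(s)\,\hat\jmath_k .$$
Every $b_s$ is injective on the fibres over $V_0$. Also, on each fibre of $h$ some $b_s$ is injective. Let $P$ be a characteristic polynomial of $(x,s)\mapsto b_s(x)$.

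For $y\in V_0$ and $x\in X_y$, the multiplicity of $b_s(x)$ as a root of $P_{(y,s)}$ is locally constant in $s$, and hence constant. We obtain a multiset $t(y)$ in $X_y$ such that
$$b_s(t(y))\text{ is the multiset of roots of }P_{(y,s)}\text{ for every }s.\tag{3}$$

For $y\notin V_0$, choose $y_k\in V_0$ tending to $y$. By (2), the set $X_y\cup\bigcup X_{y_k}$ is compact. So a subsequence of the $t(y_k)$ converges to a multiset $t(y)$ in $X_y$, and (3) holds for it by continuity.

For any $y$, choose $s$ with $b_s$ injective on $X_y$. Then (3) shows that every point of $X_y$ occurs in $t(y)$. Thus $t=t_\mu$ for a weight $\mu$. By (3) every $P^{\mu,b_s}$ is continuous, so $\mu$ is admissible by Lemma 2.3(i). ∎

For general spaces we ask for continuity in $b$ along complex lines. Linearity is then a conclusion, as in the theorem of Kowalski and Słodkowski [KS] on characters.

**Theorem 5.4** *A continuous map $h:X\to Y$ of Tychonoff spaces is an $n$-branched covering if and only if one can choose for each $b\in C(X)$ a characteristic polynomial of degree $n$, with trace $\tau(b)$, so that*
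$$\lambda\mapsto\tau(b+\lambda c)(y)$$
*is continuous on $\mathbb C$ for all $b,c\in C(X)$ and $y\in Y$. For any such choice there is a unique admissible weight $\mu$ with $\tau(b)(y)=\sum_{x\in X_y}\mu(x)b(x)$.*

**Proof**

By Lemma 2.2, $h$ is $n$-finite. Fix $y$ and put $f(b)=\tau(b)(y)$. Consider the finitely many distinct linear functionals
$$\ell_\nu(b)=\sum_{x\in X_y}\nu(x)b(x),$$
where the $\nu(x)$ are non-negative integers with sum $n$. For each $b$ we have $f(b)=\ell_\nu(b)$ for some $\nu$.

Choose $b_0$ at which all the $\ell_\nu$ take different values. Then $b_0$ is injective on $X_y$. The unique $\mu$ with $f(b_0)=\ell_\mu(b_0)$ is therefore given by the multiplicities of the roots, and so is strictly positive.

On a complex line through $b_0$, the $\ell_\nu$ restrict to finitely many affine functions. Outside a finite set, distinct ones among them take distinct values. The complement of a finite set in $\mathbb C$ is connected, so the continuous function $f$ agrees with a single $\ell_\nu$ on the whole line. Evaluating at $b_0$ gives $\nu=\mu$. Every $b$ lies on such a line, so $f=\ell_\mu$.

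Letting $y$ vary, we obtain a unique weight satisfying the stated formula. The power sums of the roots of $P^{\mu,b}$ are the continuous functions $\tau(b^q)$. Hence $P^{\mu,b}$ is continuous for every $b$, and $\mu$ is admissible by Lemma 2.3(i). ∎

A linear map is continuous along lines. So Proposition 2.4 and Theorem 5.4 give Theorem 5.2 of [BR], without its continuity hypothesis. In the other direction, the direct image of an admissible weight is an $n$-transfer [BR, Theorem 5.1]. For compact spaces, each of the four criteria above therefore produces a transfer.

**Remark 5.5** The counterexamples determine the range of the criterion by single functions, condition (ii) of Theorem 5.1. By Theorems 4.2 and 5.2, it is valid for all compact Hausdorff spaces exactly when $n\le2$. By Theorems 4.1 and 5.2, it is valid for all compact metrizable spaces exactly when $n\le3$. It is valid for all metrizable spaces with $\dim Y\le d$ exactly when $n\le3$ or $d\le1$.

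Theorem 4.1 also shows that local connectedness in Theorem 5.1 cannot be replaced by path connectedness, and that the continuity condition in Theorem 5.4 cannot be omitted. Theorem 4.2 shows that metrizability cannot be omitted from Theorem 5.3. We have not decided whether the two-dimensional example of Theorem 4.1(b) can be made compact.
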